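\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{define}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{Int}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[A short proof of extreme non-differentiability]{A short proof that typical Lipschitz mappings are extremely non-differentiable}
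\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymond and Maleva proved that, at a typical point of any prescribed set, the difference quotients of a typical $1$-Lipschitz mapping into a Banach space approximate every operator of norm at most $1$ from a given separable space of operators. If the domain is finite-dimensional and the set is $F_\sigma$ and purely unrectifiable, then this happens at all of its points.

We derive both theorems, in their full generality, from one elementary averaging argument. The proof is self-contained and does not differentiate any mapping.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the two main theorems of Dymond and Maleva~\cite{DM25}. These theorems concern a typical $1$-Lipschitz mapping, in the sense of Baire category, from a bounded subset of a normed space to a Banach space. They exhibit many points at which such a mapping resembles, on suitable small scales, each operator in a large family of linear contractions.

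The subject begins with Banach's theorem~\cite{Banach} on the nowhere differentiability of typical continuous functions. For Lipschitz functions on $\R^d$, Rademacher's theorem confines non-differentiability to null sets, and the question becomes which sets occur typically. Preiss and Ti\v{s}er~\cite{PT} showed that a typical $1$-Lipschitz function on $[0,1]$ has no point of differentiability in a given analytic set exactly when the set is covered by countably many closed null sets. In higher dimensions closed purely unrectifiable sets take over this role, by work of Merlo~\cite{Merlo} and of Dymond and Maleva~\cite{DM20}. The behaviour of typical real-valued functions at typical points was studied by Loewen and Wang~\cite{LW}.

The results of~\cite{DM25} allow arbitrary norms and arbitrary Banach space targets. The main difficulty in this generality is to make a given mapping $f$ resemble an operator $T$ near a given set while keeping the Lipschitz constant at most $1$. We deal with it in two steps.

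\begin{itemize}
\item Suppose that $\Phi$ is a small perturbation of the identity which is almost constant on small balls centred in the set. Then $T+(f-T)\circ\Phi$ is uniformly close to $f$ and resembles $T$ on these balls. We only ask $\Phi$ to have a \emph{bounded} Lipschitz constant, and this makes $\Phi$ easy to construct; see Lemmas~\ref{lem:separated} and~\ref{lem:pu}.
\item We average $N$ mappings of this form, built at widely separated scales. Any given pair of points detects the large Lipschitz constant of at most one of them. Hence the Lipschitz constant of the average is close to $1$ when $N$ is large, whatever the norms; see Proposition~\ref{prop:average}.
\end{itemize}

\subsection{Main results.}
A property is \emph{typical} in a topological space if it holds on a residual set, that is, on a set containing a countable intersection of dense open sets. We write $\lip_1(Q,Y)$ for the space of $1$-Lipschitz mappings $Q\to Y$ with the supremum metric, $\mc{L}(X,Y)$ for the space of bounded linear operators, and $\Ball_W$ for the closed unit ball of $W$. The set $\mc{D}_f(x)$, defined in~\eqref{eq:D} below, consists of the operators which approximate $f$ at $x$ along some sequence of scales tending to $0$.

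The following statements are Theorems~1.1 and~1.2 of~\cite{DM25}.

\begin{thm}\label{thm:any}
Suppose that $Q$ is a bounded subset of a normed space $X$, that $Y$ is a Banach space and that $W\subseteq\mc{L}(X,Y)$ is a separable subspace. Let $E$ be any subset of $\inter Q$. Then, for a typical $f\in\lip_1(Q,Y)$, the set
\[
\mc{N}_{f,W}=\set{x\in E\colon \mc{D}_f(x)\supseteq\Ball_W}
\]
is residual in $E$.
\end{thm}

\begin{thm}\label{thm:pu}
In the setting of Theorem~\ref{thm:any}, suppose also that $X$ is finite-dimensional and that $E$ is $F_\sigma$ and purely unrectifiable. Then a typical $f\in\lip_1(Q,Y)$ satisfies $\mc{D}_f(x)\supseteq\Ball_W$ at every $x\in E$.
\end{thm}

The two proofs differ only in the construction of $\Phi$ and in their last few lines. The analytic tools required are the Arzel\`a--Ascoli theorem, Fatou's lemma and the fact that $1$-Lipschitz mappings do not increase Hausdorff measure.

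\section{Preliminaries and Notation.}

\subsection{Notation and approximation at a given scale.}
Throughout, $X$, $Y$, $Q$ and $W$ are as in Theorem~\ref{thm:any}. The spaces are real, and we disregard the trivial case $X=\{0\}$. We fix a countable dense subset $\mc{T}$ of $\Ball_W$. The open ball with centre $x$ and radius $r$ is $B(x,r)$. For a non-empty set $K\subseteq X$ we put $d_K(x)=\dist(x,K)$, and we say that $K$ lies \emph{well inside} $Q$ if $\dist(K,X\setminus Q)>0$. A set is \emph{$s$-separated} if any two distinct points of it are at distance at least $s$.

Lebesgue measure on $\R$ is denoted by $\abs{\,\cdot\,}$ and one-dimensional Hausdorff measure by $\mc{H}^1$. A subset of a finite-dimensional space is \emph{purely unrectifiable} if it meets the image of every Lipschitz curve in an $\mc{H}^1$-null set. Testing with $C^1$ curves instead gives the same notion; see~\cite[3.2.29]{Federer}.

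For $f\in\lip_1(Q,Y)$, $x\in\inter Q$, $T\in\mc{L}(X,Y)$ and $0<\delta<\dist(x,X\setminus Q)$ let
\[
\Delta_f(x,T,\delta)=\frac1\delta\sup_{\norm{z}\le\delta}\norm{f(x+z)-f(x)-Tz},
\]
and define
\begin{equation}\label{eq:D}
\mc{D}_f(x)=\Bigl\{T\in\mc{L}(X,Y)\colon \liminf_{\delta\to0+}\Delta_f(x,T,\delta)=0\Bigr\}.
\end{equation}
By the triangle inequality, whenever the left-hand side is defined,
\begin{equation}\label{eq:stable}
\abs{\Delta_f(x,T,\delta)-\Delta_g(y,S,\delta)}
\le\frac{2}{\delta}\bigl(\norm{f-g}_\infty+\norm{x-y}\bigr)+\norm{T-S}.
\end{equation}

\begin{lemma}\label{lem:Gdelta}
Let $f\in\lip_1(Q,Y)$. For $T\in\mc{T}$ and $n\in\N$ let $O_f(T,n)$ be the set of those $x\in\inter Q$ for which $\Delta_f(x,T,\delta)<1/n$ for some positive $\delta<\min\{1/n,\dist(x,X\setminus Q)\}$. Then each $O_f(T,n)$ is open and
\[
\set{x\in\inter Q\colon\mc{D}_f(x)\supseteq\Ball_W}=\bigcap_{T\in\mc{T}}\bigcap_{n\in\N}O_f(T,n).
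\]
\end{lemma}
\begin{proof}
Openness follows from~\eqref{eq:stable}. A point $x\in\inter Q$ belongs to the right-hand side precisely when $\mc{D}_f(x)\supseteq\mc{T}$. By~\eqref{eq:stable}, the lower limit in~\eqref{eq:D} is a $1$-Lipschitz function of $T$. Thus $\mc{D}_f(x)$ is closed, and it contains $\mc{T}$ if and only if it contains $\Ball_W$.
\end{proof}

\subsection{Comparison with previous proofs.}
In~\cite{DM25} the two theorems are proved separately, each by a Banach--Mazur game. For Theorem~\ref{thm:pu} the mapping $f$ is first smoothed, using a local version of a theorem of Johanis~\cite{Johanis}. Its derivative is then cancelled and replaced by $T$ through a sequence of corrections, which are localised by partitions of unity and smoothed in turn. This occupies Sections~4 and~5 and the appendices of~\cite{DM25}. Here composition with $\Phi$ performs the cancellation directly, so that smoothing, partitions of unity and derivatives are not needed. Explicit dense open sets replace the games.

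Several of our ingredients come from earlier work.

\begin{itemize}
\item Separated nets, and composition with a mapping that collapses balls around their points, are used in~\cite[Section~3]{DM25}, following~\cite{DM21}. The correction in~\cite{Merlo} contains the term $f-Df[G]$ for smooth $f$, which is the linearisation of $f\circ\Phi$ with $\Phi=\id-G$.
\item Averaging perturbations with nested supports appears in~\cite[Lemma~4.6]{DM25}, in a section modelled on Maleva and Preiss~\cite{MP}. There it serves to keep the derivative of an auxiliary mapping close to a scalar multiple of $T$.
\item Lemma~\ref{lem:scalar} is essentially known. It is a version of results of Bate~\cite[Lemma~3.4]{Bate} and of Aliaga, Gartland, Petitjean and Proch\'azka~\cite[Section~2]{AGPP}, and it is related to the width functions of Alberti, Cs\"ornyei and Preiss~\cite{ACP}; see also~\cite[Lemma~4.12]{AM}. We take the infimum over paths and the compactness argument from these works, and give a complete proof.
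\end{itemize}

The contribution of this note is to apply the averaging to the nonlinear mappings $T+(f-T)\circ\Phi$, and to observe that this single step suffices for both theorems.

\subsection{Collapsible sets.}
The following definition records what we need from $\Phi$. The constant $C$ may be large, but it must not depend on $\eta$.

\begin{define}\label{def:collapsible}
A non-empty set $K\subseteq X$ is \emph{collapsible} if there is $C>0$ such that for every $\eta>0$ one can find $\rho>0$ and a $C$-Lipschitz mapping $\Phi\colon X\to X$ with the following properties.
\begin{enumerate}[(a)]
\item\label{it:close} $\norm{\Phi(x)-x}\le\eta$ for all $x\in X$, and $\Phi(x)=x$ whenever $d_K(x)\ge\eta$.
\item\label{it:flat} $\Phi$ is $\eta$-Lipschitz on $B(p,\rho)$ for every $p\in K$.
\end{enumerate}
\end{define}

\section{Inside any set, extreme non-differentiability occurs at a typical point}\label{sec:any}

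This section contains the proof of Theorem~\ref{thm:any}. Its first two statements concern arbitrary collapsible sets and will also give Theorem~\ref{thm:pu}.

\begin{prop}\label{prop:average}
Let $K$ be a collapsible set lying well inside $Q$. Let $f\in\lip_1(Q,Y)$, let $T\in\mc{L}(X,Y)$ with $\norm{T}\le1$, and let $\eps\in(0,1)$. Then there are $g\colon Q\to Y$ and $\rho>0$ such that
\begin{enumerate}[(i)]
\item\label{it:gclose} $\norm{g-f}_\infty\le2\eps$;
\item\label{it:gflat} for every $p\in K$ the ball $B(p,\rho)$ lies in $Q$, and $g-T$ is $2\eps$-Lipschitz on it;
\item\label{it:glip} $g$ is $(1+5\eps)$-Lipschitz on $Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be as in Definition~\ref{def:collapsible}. Fix an integer $N\ge2C/\eps$ and $r_0\in(0,1)$ with $2r_0<\dist(K,X\setminus Q)$. For $i=1,\dots,N$ in turn, apply the definition with $\eta=\eps r_{i-1}$. This gives a $C$-Lipschitz mapping $\Phi_i$ and a radius $r_i\in(0,r_{i-1})$ such that $\Phi_i$ is $\eps$-Lipschitz on $B(p,2r_i)$ for every $p\in K$. The mapping $\Phi_i$ moves only points with $d_K<r_{i-1}$, and moves them by at most $\eps r_{i-1}$. Hence $\Phi_i(Q)\subseteq Q$ by the choice of $r_0$, and we may define on $Q$
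\[
g_i=T+(f-T)\circ\Phi_i,\qquad g=\frac1N\sum_{i=1}^Ng_i.
\]
Since $f-T$ is $2$-Lipschitz and $g_i-f=(f-T)\circ\Phi_i-(f-T)$, each $g_i$ is $(1+2C)$-Lipschitz and satisfies
\begin{gather}
\norm{g_i-f}_\infty\le2\eps r_{i-1},\qquad g_i(x)=f(x)\ \text{ if }d_K(x)\ge r_{i-1},\label{eq:large}\\
g_i-T\text{ is $2\eps$-Lipschitz on $B(p,2r_i)$ for every $p\in K$.}\label{eq:small}
\end{gather}
Averaging over $i$ gives~\eqref{it:gclose}, and~\eqref{it:gflat} with $\rho=r_N$.

To prove~\eqref{it:glip}, take distinct $x,y\in Q$, labelled so that $d_K(x)\le d_K(y)$, and put
\[
s=\max\{d_K(x),\norm{x-y}\},\qquad q_i=\frac{\norm{g_i(x)-g_i(y)}}{\norm{x-y}}.
\]
For each $i$ one of three cases occurs.
\begin{itemize}
\item If $s<r_i$, then $x,y\in B(p,2r_i)$ for some $p\in K$. So $q_i\le1+2\eps$ by~\eqref{eq:small}.
\item If $s\ge r_{i-1}$, then $d_K(y)\ge d_K(x)\ge r_{i-1}$ or $\norm{x-y}\ge r_{i-1}$. By~\eqref{eq:large}, the first alternative gives $q_i\le1$ and the second gives $q_i\le1+4\eps$.
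\item If $r_i\le s<r_{i-1}$, we use the bound $q_i\le1+2C$.
\end{itemize}
The last case occurs for at most one index $i$. Therefore
\[
\frac{\norm{g(x)-g(y)}}{\norm{x-y}}\le\frac1N\sum_{i=1}^Nq_i\le1+4\eps+\frac{2C}{N}\le1+5\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:category}
Let $A$ be the union of countably many collapsible sets, each lying well inside $Q$. Then a typical $f\in\lip_1(Q,Y)$ satisfies $\mc{D}_f(x)\supseteq\Ball_W$ at every $x\in A$.
\end{lemma}
\begin{proof}
Let $K$ be one of these sets, $T\in\mc{T}$ and $n\in\N$. Denote by $\mc{U}(K,T,n)$ the set of all $f\in\lip_1(Q,Y)$ such that
\[
\sup_{p\in K}\Delta_f(p,T,\delta)<\frac1n
\quad\text{for some positive }\delta<\min\{1/n,\dist(K,X\setminus Q)\}.
\]
It is open by~\eqref{eq:stable}. To see that it is dense, let $f\in\lip_1(Q,Y)$ and $0<\eps<1/(7n)$. Take $g$ and $\rho$ from Proposition~\ref{prop:average} and put $h=g/(1+5\eps)\in\lip_1(Q,Y)$. Then
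\[
h-T=\frac{(g-T)-5\eps T}{1+5\eps},\qquad h-f=\frac{(g-f)-5\eps f}{1+5\eps}.
\]
By the first identity, $h-T$ is $7\eps$-Lipschitz on $B(p,\rho)$ for every $p\in K$. Thus $\Delta_h(p,T,\delta)\le7\eps$ for all $p\in K$ and $\delta<\rho$, and so $h\in\mc{U}(K,T,n)$. By the second, $\norm{h-f}_\infty\le\eps(2+5\norm{f}_\infty)$. As $Q$ is bounded, $\norm{f}_\infty$ is finite, and density follows on letting $\eps\to0$.

The intersection of the countably many sets $\mc{U}(K,T,n)$ is therefore residual. Every $f$ in it satisfies $A\subseteq O_f(T,n)$ for all $T\in\mc{T}$ and $n\in\N$, so Lemma~\ref{lem:Gdelta} completes the proof.
\end{proof}

Our first examples of collapsible sets are available in every normed space.

\begin{lemma}\label{lem:separated}
For every $s>0$, every non-empty $s$-separated set $K\subseteq X$ is collapsible.
\end{lemma}
\begin{proof}
Given $\eta>0$, let $\rho=\min\{\eta/2,s/6\}$ and $\chi=\max\{0,\min\{1,2-d_K/\rho\}\}$. The function $\chi$ is $(1/\rho)$-Lipschitz and vanishes outside the disjoint balls $B(p,2\rho)$, $p\in K$. Define $h(x)=\chi(x)(x-p)$ for $x\in B(p,2\rho)$, $p\in K$, and $h=0$ elsewhere. Then $\norm{h}_\infty\le2\rho$. The mapping $\Phi=\id-h$ satisfies Definition~\ref{def:collapsible}\eqref{it:close}, and it satisfies~\eqref{it:flat} because it is constant on each $B(p,\rho)$.

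We show that $h$ is $3$-Lipschitz, so that we may take $C=4$. If $\norm{x-y}\ge2\rho$, then $\norm{h(x)-h(y)}\le4\rho\le2\norm{x-y}$. Suppose that $\norm{x-y}<2\rho$. Unless $h(x)=h(y)=0$, we may assume that $x\in B(p,2\rho)$ for some $p\in K$. Since $s\ge6\rho$, the point $y$ lies in none of the other balls. Hence $h(y)=\chi(y)(y-p)$ and
\[
\norm{h(x)-h(y)}\le\abs{\chi(x)-\chi(y)}\,\norm{x-p}+\chi(y)\norm{x-y}\le3\norm{x-y}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
For $m\in\N$ use Zorn's lemma to choose a maximal $(1/m)$-separated subset $\Gamma_m$ of $\set{x\in E\colon B(x,1/m)\subseteq Q}$. By maximality, each $x\in E$ is within $1/m$ of $\Gamma_m$ for all large $m$. So $A=\bigcup_m\Gamma_m$ is dense in $E$. Each non-empty $\Gamma_m$ lies well inside $Q$ and is collapsible by Lemma~\ref{lem:separated}. By Lemma~\ref{lem:category}, a typical $f$ has $A\subseteq\mc{N}_{f,W}$. For such $f$, Lemma~\ref{lem:Gdelta} expresses $\mc{N}_{f,W}$ as a countable intersection of relatively open subsets of $E$. Each of these contains $A$ and is therefore dense in $E$.
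\end{proof}

\section{Purely unrectifiable sets, where extreme non-differentiability occurs at every point}\label{sec:pu}

From now on $X$ is finite-dimensional. To obtain Theorem~\ref{thm:pu} it remains to show that compact purely unrectifiable sets are collapsible. Since any bound on the Lipschitz constant will do, we can treat one coordinate at a time.

\begin{lemma}\label{lem:scalar}
Let $K\subseteq X$ be non-empty, compact and purely unrectifiable, let $\ell\in X^*$ have norm $1$, and let $\eta\in(0,1)$. Then there are $\rho>0$ and a $2$-Lipschitz function $u\colon X\to\R$ such that $\abs{u-\ell}\le\eta/2$ on $K$ and $u$ is $\eta$-Lipschitz on $B(p,\rho)$ for every $p\in K$.
\end{lemma}
\begin{proof}
By a \emph{path} we mean a $1$-Lipschitz mapping $\gamma\colon[0,L]\to X$, where $L\ge0$. For $\rho>0$ define its cost by
\[
c_\rho(\gamma)=\eta L+\bigl|\set{t\in[0,L]\colon d_K(\gamma(t))\ge\rho}\bigr|.
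\]
We claim that, for some $\rho>0$, every path with both endpoints in $K$ satisfies
\begin{equation}\label{eq:claim}
\ell(\gamma(L))-\ell(\gamma(0))\le c_\rho(\gamma)+\eta/2.
\end{equation}

Otherwise, for each $n\in\N$ there is a path $\gamma_n\colon[0,L_n]\to X$ with endpoints in $K$ which violates~\eqref{eq:claim} for $\rho=1/n$. The left-hand side of~\eqref{eq:claim} is at most $\diam K$, so $L_n\le M:=\eta^{-1}\diam K$. Extend $\gamma_n$ to $[0,M]$ by the constant value $\gamma_n(L_n)\in K$. This does not change the set $J_n=\set{t\colon d_K(\gamma_n(t))\ge1/n}$, and so
\[
\abs{J_n}+\eta/2<\ell(\gamma_n(M))-\ell(\gamma_n(0)).
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $(\gamma_n)$ converges uniformly to a path $\gamma\colon[0,M]\to X$. Let $J=\set{t\colon\gamma(t)\notin K}$. Since $K$ is closed, each $t\in J$ belongs to $J_n$ for all large $n$ in the subsequence. Fatou's lemma gives
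\[
\abs{J}+\eta/2\le\ell(\gamma(M))-\ell(\gamma(0)).
\]
On the other hand, $\ell(\gamma([0,M]))$ is an interval, $\ell$ and $\gamma$ are $1$-Lipschitz, and $\mc{H}^1(\gamma([0,M])\cap K)=0$. Hence
\[
\ell(\gamma(M))-\ell(\gamma(0))\le\mc{H}^1(\gamma([0,M]))=\mc{H}^1(\gamma(J))\le\abs{J}.
\]
This contradiction proves the claim.

With $\rho$ as in the claim, define
\[
u(x)=\inf\set{\ell(\gamma(0))+c_\rho(\gamma)\colon\gamma\text{ is a path starting in $K$ and ending at $x$}}.
\]
Such paths exist and $u\ge\min_K\ell$, so $u$ is finite. For $x\in K$, the path with $L=0$ gives $u(x)\le\ell(x)$, while~\eqref{eq:claim} gives $u(x)\ge\ell(x)-\eta/2$. Finally, a path ending at $x$ can be continued to $y$ along the segment $[x,y]$ at unit speed. This raises its cost by at most $(1+\eta)\norm{x-y}$. If $x,y\in B(p,\rho)$ for some $p\in K$, then $d_K<\rho$ on the segment and the cost rises by only $\eta\norm{x-y}$. Taking infima and exchanging $x$ and $y$ yields both Lipschitz bounds.
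\end{proof}

\begin{lemma}\label{lem:pu}
Every non-empty, compact, purely unrectifiable set $K\subseteq X$ is collapsible.
\end{lemma}
\begin{proof}
Fix a basis $e_1,\dots,e_k$ of $X$, scaled so that its coordinate functionals $\ell_1,\dots,\ell_k$ have norm $1$, and put $\Lambda=\sum_j\norm{e_j}\ge1$. Let $\eta\in(0,1)$. Apply Lemma~\ref{lem:scalar} to each $\ell_j$ to obtain functions $u_j$, and choose $\rho\le\eta/8$ small enough to serve for all of them. Define
\[
b=\max\{0,\eta-d_K\},\qquad v_j=\max\bigl\{\ell_j-b,\,\min\{u_j,\ell_j+b\}\bigr\}.
\]
The functions $u_j$ and $\ell_j\pm b$ are $2$-Lipschitz, hence so is $v_j$. Moreover $\abs{v_j-\ell_j}\le b$. If $p\in K$ and $x\in B(p,\rho)$ then, as $u_j-\ell_j$ is $3$-Lipschitz,
\[
\abs{u_j(x)-\ell_j(x)}\le\eta/2+3\rho\le\eta-\rho\le b(x).
\]
Thus $v_j=u_j$ on $B(p,\rho)$.

It follows that $\Phi(x)=\sum_jv_j(x)e_j$ is $2\Lambda$-Lipschitz on $X$, is $\Lambda\eta$-Lipschitz on each $B(p,\rho)$ with $p\in K$, and satisfies $\norm{\Phi(x)-x}\le\Lambda b(x)$ for all $x\in X$. So conditions~\eqref{it:close} and~\eqref{it:flat} of Definition~\ref{def:collapsible} hold with $\Lambda\eta$ in place of $\eta$. Since $\eta$ may be arbitrarily small, $K$ is collapsible with $C=2\Lambda$.
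\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pu}]
As $X$ is finite-dimensional, the $F_\sigma$ set $E$ is a union of countably many non-empty compact sets. Each of them is a compact subset of $\inter Q$, and so lies well inside $Q$. Each is purely unrectifiable, and so is collapsible by Lemma~\ref{lem:pu}. The theorem now follows from Lemma~\ref{lem:category} with $A=E$.
\end{proof}

\end{document}
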